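\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\renewenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

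\begin{document}

\title[The classification of compact Alekseevsky--Wolf manifolds]
{The classification of compact simply connected Alekseevsky--Wolf manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.V.~Alekseevsky and J.A.~Wolf asked for a description of the simply connected Riemannian
manifolds on which every tangent vector is a shortest value of some Killing vector field.
We solve this problem up to isometry in the compact case and up to diffeomorphism in general.
The compact manifolds in question are exactly the products of compact simple Lie groups,
odd-dimensional spheres and the spaces $SU(2n)/Sp(n)$, $E_6/F_4$, with symmetric metrics
stretched in an explicit way along right translations and along fibrations of Hopf type.
A noncompact one is diffeomorphic to the product of such a manifold and a Euclidean space.
As a consequence, a compact simply connected manifold has this property and is also
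$\delta$-homogeneous if and only if it is a symmetric space of splitting rank.

\vspace{2mm}

\noindent Key words and phrases: Killing vector fields, geodesic orbit spaces,
$\delta$-homogeneous manifolds, Clifford--Wolf homogeneous manifolds, symmetric spaces of
splitting rank, moment map, little Weyl group.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we answer, in the compact case, a question of D.V.~Alekseevsky and J.A.~Wolf,
recorded as Question 3 in the paper \cite{BNN} by V.N.~Berestovski\u\i, E.V.~Nikitenko and
Yu.G.~Nikonorov. We first recall the classes of manifolds from which the question arose, and
then describe the answer informally. All Riemannian manifolds are connected and complete.

Suppose that for every point $x$ of a Riemannian manifold $M$ and every $v\in T_xM$ there is a
Killing vector field $X$ with $X(x)=v$ whose length $|X|$ satisfies a prescribed condition.
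If $x$ is to be a critical point of $|X|^2$, we obtain the \textit{geodesic orbit} (g.o.)
manifolds. If $|X|$ is to be maximal at $x$, we obtain the \textit{$\delta$-homogeneous}
manifolds \cite{BN08}. If $|X|$ is to be constant, we obtain, in the simply connected case, the
\textit{Clifford--Wolf homogeneous} manifolds \cite{BN09}. The question of Alekseevsky and Wolf
concerns the remaining natural condition,
\begin{equation}\label{aw}
X(x)=v,\qquad |X(y)|\geq |v|\quad\text{for all } y\in M .
\end{equation}
We call manifolds with this property \textit{Alekseevsky--Wolf manifolds}, or
\textit{AW-manifolds}. If $X$ can always be taken in the Lie algebra of a given Lie group $G$
acting by isometries, we say that $M$ is \textit{$G$-AW}.

Much is known about the second and third classes. Every normal homogeneous manifold is
$\delta$-homogeneous. The simply connected indecomposable $\delta$-homogeneous manifolds of
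positive Euler characteristic which are not normal were determined in \cite{BNN}, and the
$\delta$-homogeneous metrics on spheres in \cite{BN14}. The simply connected Clifford--Wolf
homogeneous manifolds are the products of a Euclidean space, round odd-dimensional spheres and
compact simple Lie groups with bi-invariant metrics \cite{BN09}.

About AW-manifolds we know only the observations made in \cite{BNN}. They are g.o., they have
zero Euler characteristic when compact, and their class is closed under products. The examples
given there are the Clifford--Wolf homogeneous manifolds and the simply connected g.o. spaces of
nonpositive curvature. Compact g.o. spaces $G/H$ have since been classified when $H$ is simple
\cite{CNN} and when $G$ is simple \cite{CCYZ}. These results do not tell which critical points of
$|X|^2$ are minima. Moreover, for an AW-manifold neither the isometry group nor the isotropy group
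need be simple.

Our answer is given in terms of \textit{symmetric spaces of splitting rank}. These are the
compact simply connected symmetric spaces $G/H$ whose rank equals $\rk G-\rk H$. Equivalently
\cite{Hel}, they are the products of compact simple Lie groups and the spaces
$$
S^{2n+1},\qquad SU(2n)/Sp(n),\qquad E_6/F_4 .
$$
We show that all of them are AW-manifolds. They remain so when the metric is stretched along a
group of right translations, which may act on several factors at once, and along the fibers of
the fibrations
$$
S^{4n+3}\to \mathbb{H}P^n,\quad S^{15}\to S^8,\quad SU(2n+2)/Sp(n+1)\to S^{4n+1},\quad
S^7\times S^7\to S^7 .
$$
The main result, Theorem \ref{main}, says that \textit{there are no other compact simply connected
AW-manifolds}. No assumption is made on the isometry group, and $M$ may be decomposable.

The proof uses the Hamiltonian description of g.o. spaces \cite{To,Jo} and F.~Knop's theory of the
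little Weyl group \cite{Kn1,Kn2}. Together they attach to a g.o. metric on a compact space $G/H$ a
quadratic form $q$ on a subspace of a Cartan subalgebra. The key step (Proposition \ref{index}) is
that for an AW-metric the form $q$ has at most $\rk G-\rk H$ positive squares. By counting geodesics,
in the manner of M.~Gromov \cite{Gr} and G.P.~Paternain \cite{Pa}, we deduce that the even rational
homotopy groups vanish. This makes the list of \cite{CNN} applicable to each simple factor of $G$.
Finally, positivity of the metric forces $q$ to have at least $\rk G-\rk H$ positive squares, and the
case of equality determines both the space and the metric.

\begin{remark}
A Clifford--Wolf homogeneous manifold is both $\delta$-homogeneous and AW. The converse is false.
By Theorem \ref{both}, these two properties together characterize, among simply connected manifolds,
the products of Euclidean spaces and symmetric spaces of splitting rank. Thus the list of
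\cite{BN09} is enlarged exactly by the factors $SU(2n)/Sp(n)$, $n\geq 3$, and $E_6/F_4$.
\end{remark}

In the noncompact simply connected case we determine the diffeomorphism types, and the isometry
types when the Ricci curvature is nonnegative (Theorem \ref{core}). We also show that every naturally
reductive manifold diffeomorphic to a Euclidean space is AW (Theorem \ref{natred}). We do not obtain
an isometric classification of all noncompact AW-manifolds. In particular, the following questions
are left open.

\begin{quest}
Which geodesic orbit nilmanifolds are AW-manifolds?
\end{quest}

\begin{quest}
Does Theorem \ref{main} remain true if $|X|$ is only required to have a local minimum at $x$?
\end{quest}

\section{Preliminaries}\label{prel}

In this section we fix the notation, quote the known results on which we rely, and give precise
statements of the new ones.

We specify a Riemannian metric by its \textit{cometric} $E$, the squared length of covectors. A
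quadratic form and its polarization are denoted by the same letter, and $\ind q$ is the number of
positive squares of a form $q$. The sign $\ominus$ denotes an orthogonal complement.

Let $G$ be a compact connected Lie group, $H$ a closed connected subgroup, $M=G/H$, and $o=eH$.
The action need not be effective. Put $d(M)=\rk G-\rk H$. An $\Ad(G)$-invariant inner product
$\langle\cdot,\cdot\rangle$ identifies $\fg^*$ with $\fg$ and $T_o^*M$ with $\fp=\fg\ominus\fh$.
Invariant functions on $T^*M$ are identified with their restrictions to $\fp$. The moment map
$\Phi:T^*M\to\fg$ is defined by $\langle\Phi(\xi),X\rangle=\xi(X)$; on $\fp$ it is the inclusion.

Given an invariant cometric $E$, we call $X\in\fg$ a \textit{geodesic vector for} $\xi\in T^*_xM$ if
the orbit $\exp(tX)\xi$ is a trajectory of the geodesic flow. This means that $X(x)$ is the vector dual
to $\xi$ and that $x$ is a critical point of $|X|^2$. In this case $|X(x)|^2=E(\xi)$. The geodesic vectors
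for $\xi$, if there are any, form a coset of the isotropy algebra of $\xi$. We call $X$ an
\textit{AW-vector for} $\xi$ if in addition $|X|$ attains its minimum at $x$.

Fix a maximal torus $T\subset G$ and a closed Weyl chamber $\ft_+\subset\ft$. For $\xi\in\fg$ let
$\kappa(\xi)$ be the unique point of $\ft_+$ conjugate to $\xi$. The linear span $\fa$ of $\kappa(\fp)$ is
the \textit{Cartan space} of $M$. An invariant polynomial on $\fp$ is called \textit{central} if it
Poisson commutes with all invariant functions on $T^*M$.

\begin{theorem}[\cite{Kn1,Kn2}]\label{knop}
The set $\kappa(\fp)$ is a convex cone, and $\dim\fa=\rk G-\rk H_*$, where $H_*$ is a principal isotropy
group of $H$ in $\fp$. There is a finite reflection group $W_M$ on $\fa$, whose elements are induced by
elements of the Weyl group of $G$, with the following properties.

1) For a polynomial $f$ on $\fa$, the function $f\circ\kappa$ is a polynomial on $\fp$ if and only if $f$ is
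$W_M$-invariant.

2) The polynomials on $\fp$ obtained in this way are exactly the central ones.
\end{theorem}

The complex algebraic version of this theorem is in \cite{Kn1}. The version for compact groups is
stated in \cite[Sections 2, 3]{Kn2} for smooth functions, and one passes to polynomials by taking
homogeneous terms along the zero section.

\begin{prop}[\cite{Jo}, see also \cite{To}]\label{central}
An invariant metric on $G/H$ is $G$-g.o. if and only if its cometric is central.
\end{prop}

So the cometric of a $G$-g.o. metric is $E=q\circ\kappa$ for a unique $W_M$-invariant quadratic form $q$
on $\fa$. We call $q$ the \textit{Knop form} of $E$. It is positive on $\kappa(\fp)\setminus\{0\}$, but it may be
indefinite on $\fa$. A change of the chamber replaces $(\fa,q)$ by a conjugate pair.

By the principal cross-section theorem \cite{LMTW}, there is a relatively open face $\Delta$ of $\ft_+$ such
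that the covectors $\xi$ with $\kappa(\Phi(\xi))\in\Delta$ form an open dense set. We call them
\textit{regular}. Moreover, $\Phi^{-1}(\Delta)$ is a connected symplectic submanifold on which $T$ acts with
moment map $\Phi$. The flow of an invariant Hamiltonian preserves this submanifold, and $\ft\ominus\fa$
acts on it trivially. This gives the following

\begin{prop}\label{geod}
Let $E=q\circ\kappa$ be a $G$-g.o. cometric and $\lambda=\Phi(\xi)\in\Delta$. Then every $X\in\ft$ with
$\langle X,\cdot\rangle|_{\fa}=q(\lambda,\cdot)$ is a geodesic vector for $\xi$.
\end{prop}

\begin{theorem}[\cite{CNN}, see also \cite{CCYZ}]\label{cnn}
Let $\fg$ and $\fh$ be simple, and suppose that $G/H$ has a $G$-g.o. metric which is not $G$-normal.
Then, up to coverings and automorphisms, $G/H$ is one of the following spaces:

a) $SU(n+1)/SU(n)$, $n\geq2$; \ $Sp(n+1)/Sp(n)$, $n\geq 1$; \ $Spin(9)/Spin(7)=S^{15}$;

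b) $Spin(8)/G_2$;

c) $SU(2n+1)/Sp(n)$, $n\geq 2$;

d) $SU(n+k)/SU(n)$, $2\leq k<n$; \ $SO(8+k)/Spin(7)$, $k=2,3$; \ $SO(9)/G_2$;

e) $SO(2n+1)/SU(n)$, $n\geq3$; \ $SO(4n+2)/SU(2n+1)$, $n\geq2$; \ $E_6/Spin(10)$.
\end{theorem}

Now we describe the manifolds which appear in the classification. Each row of Table 1 presents a
symmetric space of splitting rank as a homogeneous space $G/H$ of a simple group. We denote by
$\sigma$ its symmetric cometric, with an arbitrary scale on each irreducible factor. The group
$K=N_G(H)^0/H$ acts on $G/H$ by right translations. When an intermediate subgroup $L$ is indicated,
we put $\tau(\xi)=|\xi_{\fl}|^2$ for $\xi\in\fp$. This is the squared length of the restriction of a covector
to the fiber of $G/H\to G/L$. In the other rows we put $\tau=0$. Both $\sigma$ and $\tau$ are $K$-invariant.

\begin{table}[ht]
\centering
{\bf Table 1}\\[1mm]
\renewcommand{\arraystretch}{1.2}
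\small
\begin{tabular}{|c|l|l|c|c|}
\hline
 & symmetric space & $G/H$ & $K$ & $L$\\
\hline
1 & simple Lie group $G$ & $G/\{e\}$ & $G$ & \\
2 & $S^{2n+1}$, $n\geq2$ & $SU(n+1)/SU(n)$ & $U(1)$ & \\
3 & $S^{4n+3}$, $n\geq1$ & $Sp(n+1)/Sp(n)$ & $Sp(1)$ & $Sp(n)\times Sp(1)$\\
4 & $S^{15}$ & $Spin(9)/Spin(7)$ & $\{e\}$ & $Spin(8)$\\
5 & $SU(2n+2)/Sp(n+1)$, $n\geq2$ & $SU(2n+1)/Sp(n)$ & $U(1)$ & $SU(2n)$\\
6 & $S^7\times S^7$ & $Spin(8)/G_2$ & $\{e\}$ & $Spin(7)$\\
7 & $E_6/F_4$ & $E_6/F_4$ & $\{e\}$ & \\
\hline
\end{tabular}
\end{table}

In row 6 the fibration is the multiplication $(x,y)\mapsto xy$ of unit octonions.

Take spaces $M_1,\dots,M_m$ from the table, with their data $\sigma_i,\tau_i,K_i$. Choose numbers
$b_i\geq0$, a closed connected subgroup $K\subset K_1\times\dots\times K_m$, and a nonnegative
$\Ad(K)$-invariant quadratic form $\beta$ on $\fk^*$. Let $\Phi_K$ be the moment map of $K$ on the
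cotangent bundle of $M=M_1\times\dots\times M_m$. If the form
\begin{equation}\label{model}
E=\sum_{i=1}^m(\sigma_i-b_i\tau_i)-\beta\circ\Phi_K
\end{equation}
is positive definite, we call $(M,E)$ a \textit{stretched space of splitting rank}. Examples are the
spheres with lengthened Hopf fibers, and the metrics of D'Atri and Ziller \cite{DZ} on a simple group
obtained by lengthening a bi-invariant metric along a closed subgroup.

The main result of the paper, proved in Sections \ref{exist}--\ref{general}, is the following

\begin{theorem}\label{main}
A compact simply connected Riemannian manifold is an AW-manifold if and only if it is isometric to a
stretched space of splitting rank.
\end{theorem}

The next three theorems are proved in Section \ref{noncomp}. A point is allowed as the empty product.

\begin{theorem}\label{core}
Every simply connected AW-manifold $M$ contains a totally geodesic submanifold $M_0$, isometric to a
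stretched space of splitting rank, such that $M$ is diffeomorphic to $M_0\times\R^k$. If $M$ has nonnegative
Ricci curvature, it is isometric to this product.
\end{theorem}

\begin{theorem}\label{both}
A simply connected Riemannian manifold is both $\delta$-homogeneous and AW if and only if it is the
Riemannian product of a Euclidean space and a symmetric space of splitting rank.
\end{theorem}

\begin{theorem}\label{natred}
Every naturally reductive Riemannian manifold diffeomorphic to $\R^n$ is an AW-manifold.
\end{theorem}

\section{The stretched spaces of splitting rank}\label{exist}

The operation in the first lemma is inverse to the deformation of J.~Cheeger \cite{Ch}. It is a
counterpart of the fact, found in \cite{BN14}, that a sum of $G$-$\delta$-homogeneous cometrics is
$G$-$\delta$-homogeneous.

\begin{lemma}\label{subtract}
Let $(M,E)$ be $G$-AW and let $\beta$ be a nonnegative $\Ad(G)$-invariant quadratic form on $\fg$. If
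$E'=E-\beta\circ\Phi$ is positive definite, then $(M,E')$ is $G$-AW.
\end{lemma}

\begin{proof}
Let $\xi\in T_x^*M$, $\lambda=\Phi(\xi)$, and let $X$ be an AW-vector for $\xi$ with respect to $E$. Define
$Y\in\fg$ by $\langle Y,\cdot\rangle=\beta(\lambda,\cdot)$. Then $(X-Y)(x)$ is the vector dual to $\xi$ with respect
to $E'$. For every covector $\eta$ we have
$$
2\eta(X-Y)-E'(\eta)=2\eta(X)-E(\eta)+\beta(\Phi(\eta)-\lambda)-\beta(\lambda)\geq 2\eta(X)-E(\eta)-\beta(\lambda).
$$
Taking the maximum over $\eta\in T^*_yM$, we get
$$
|(X-Y)(y)|^2_{E'}\geq |X(y)|_E^2-\beta(\lambda)\geq E(\xi)-\beta(\lambda)=E'(\xi).
$$
So $X-Y$ is an AW-vector for $\xi$ with respect to $E'$.
\end{proof}

\begin{lemma}\label{large}
Let a torus $S$ act isometrically on a compact manifold $M$, with nonempty fixed point set $M^S$. Let $X$ be
an $S$-invariant vector field with $|X|\geq c\geq 0$ on $M^S$. Then there is $Z\in\fs$ such that $|X+Z|\geq c$
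on $M$.
\end{lemma}

\begin{proof}
Let $\rho$ be the distance to $M^S$, and let $Z_0\in\fs$ generate a dense subgroup of $S$. The field $Z_0$
vanishes exactly on $M^S$, and $\nabla Z_0$ is invertible on the normal bundle of $M^S$. Hence
$|Z_0|\geq a\rho$ for some $a>0$. The functions $|X|^2$ and $(X,Z_0)$ are $S$-invariant, so their normal
derivatives along $M^S$ vanish. Thus $|X|^2\geq c^2-b\rho^2$ and $|(X,Z_0)|\leq b\rho^2$ for some $b$.
For large $t$ we obtain $|X+tZ_0|^2\geq c^2+(a^2t^2-2bt-b)\rho^2\geq c^2$.
\end{proof}

\begin{prop}\label{blocks}
For a row of Table 1, put $\widehat G=G\times K$ in rows 2 and 5, and $\widehat G=G$ otherwise. If $b\geq0$
and $\sigma-b\tau$ is positive definite, then $(G/H,\sigma-b\tau)$ is $\widehat G$-AW.
\end{prop}

\begin{proof}
\textit{Rows 1--4.} For the cometric $\sigma$, every tangent vector is a value of a Killing field of constant
length from the Lie algebra of $\widehat G$. This is clear in row 1, and it is proved in \cite{BN14} for the
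actions of $U(n+1)$, $Sp(n+1)$ and $Spin(9)$ on round spheres. In rows 3 and 4 the normal metric is obtained,
up to scale, by multiplying the round metric on the fibers by $1/2$ and $1/4$ respectively. So
$\tau=c_1|\Phi|^2-c_2\sigma$ with $c_1,c_2>0$. Then $\sigma-b\tau=(1+bc_2)\sigma-bc_1|\Phi|^2$, and Lemma
\ref{subtract} applies.

\textit{Row 7.} The principal isotropy group $Spin(8)$ has full rank in $F_4$. So any $X\in\fp$ is fixed by a
maximal torus $S$ of $H$. Let $go\in M^S$. Then $\Ad(g^{-1})\fs$ is a Cartan subalgebra of $\fh$. The vector
$\Ad(g^{-1})X$ commutes with this subalgebra and is orthogonal to it. The same is true of its
$\fh$-component, which is therefore zero. Hence $|X(go)|=|X(o)|$, and Lemma \ref{large} gives an AW-vector
with the value $X(o)$ at $o$.

\textit{Row 6.} We regard $Spin(8)$ as the group of triples $(A,B,C)\in SO(8)^3$ with $A(x)B(y)=C(xy)$ for all
octonions $x,y$. It acts by $(x,y)\mapsto(Ax,By)$, and the stabilizer of $(1,1)$ is $G_2$. Let $(u,v)$ be a
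tangent vector at $(1,1)$, and choose a quaternion subalgebra $\mathbb{H}$ containing $u$ and $v$. The
pointwise stabilizer of $\mathbb{H}$ in $G_2$ is a group $Sp(1)$ acting freely on
$\mathbb{H}^\perp\setminus\{0\}$. For a circle $S$ in this group we have $M^S=S^3\times S^3$.

The centralizer of this $Sp(1)$ in $Spin(8)$ has dimension $9$. It acts almost effectively on $M^S$, by triples
satisfying the same identity on $\mathbb{H}$. So its identity component induces all the transformations
$(x,y)\mapsto(g_1xg_2^{-1},g_2yg_3^{-1})$, where the $g_i$ are unit quaternions. Thus there is an
$S$-invariant $X\in\fg$ whose restriction to $M^S$ is the field $(ux,yv)$. This field has constant length for
$\sigma$. By Lemma \ref{large}, all product cometrics $\sigma$ are $Spin(8)$-AW.

Let $\tau^1,\tau^2,\tau^3=\tau$ be the forms attached to the fibrations $(x,y)\mapsto y$, $x$, $xy$. The first two
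are multiples of the cometrics of the factors. The three forms are a basis of the invariant quadratic forms on
$\fp=\R^7\oplus\R^7$, and triality permutes them. Hence $\tau^1+\tau^2+\tau^3=c|\Phi|^2$ with $c>0$. Now Lemma
\ref{subtract} applies to $\sigma-b\tau=(\sigma+b\tau^1+b\tau^2)-bc|\Phi|^2$.

\textit{Row 5.} Realize $M$ as the set of skew-symmetric unitary matrices of order $2n+2$ with the same Pfaffian
as $o=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, with the action $Z\mapsto gZg^t$ of $SU(2n+2)$.
The group $\widehat G$ acts as $S(U(2n+1)\times U(1))$. Covectors at $o$ correspond to traceless Hermitian matrices
\begin{equation}\label{P}
P=\begin{pmatrix}A&B\\-\overline B&\overline A\end{pmatrix},
\end{equation}
that is, to traceless quaternionic Hermitian matrices of order $n+1$. Let $P''$ be obtained from $P$ by deleting the
rows and columns with the numbers $n+1$ and $2n+2$. Up to positive factors, $\sigma=|P|^2$ and $\tau$ is the squared
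norm of the traceless part of $P''$.

By means of $Sp(n)$ we can diagonalize the quaternionic matrix corresponding to $P''$. By means of $Sp(1)^n$ we can
then make the last quaternionic column real. So we may assume that $B=0$, which means that $P$ is fixed by the circle
$S=\{\diag(zI,\overline zI)\}\subset S(U(2n+1)\times U(1))$. We have
$$
M^S=\left\{\begin{pmatrix}0&C\\-C^t&0\end{pmatrix}:\ C\in SU(n+1)\right\}.
$$
The subgroup $SU(n+1)\times SU(n)\subset G$ commutes with $S$ and acts on $M^S$ by $C\mapsto g_1Cg_2^t$. The cometric
induced on $M^S$ is the restriction of $\sigma-b\tau$ to the $S$-fixed covectors. The restriction of $\sigma$ is
bi-invariant. The restriction of $\tau$ is a positive multiple of the squared norm of the moment map of $SU(n)$, since
this holds at $o$ and both functions are $SU(n+1)$-invariant. By row 1 and Lemma \ref{subtract}, $M^S$ is
$(SU(n+1)\times SU(n))$-AW. It remains to apply Lemma \ref{large}.
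\end{proof}

\begin{prop}\label{suff}
Every stretched space of splitting rank is an AW-manifold.
\end{prop}

\begin{proof}
By Proposition \ref{blocks}, the product cometric $\sum(\sigma_i-b_i\tau_i)$ is AW with respect to
$\widehat G_1\times\dots\times\widehat G_m$. The group $K$ commutes with this group and acts by isometries. Apply
Lemma \ref{subtract} to $\widehat G_1\times\dots\times\widehat G_m\times K$ and the form $\beta$.
\end{proof}

\section{The Knop form of an AW-metric}\label{form}

Unlike $\delta$-homogeneity \cite{BN08}, the AW-property does not pass to all totally geodesic submanifolds, as
$S^2\subset S^3$ shows. We need two cases in which it does.

\begin{lemma}\label{inherit}
Let $M=G/H$ be $G$-AW.

1) If $H\subset L\subset G$, where $L$ is closed and connected, then $L/H$ is totally geodesic and $L$-AW. Here $G$ need
not be compact.

2) If $S\subset H$ is a torus, then the component $F=Z_G(S)/Z_H(S)$ of $M^S$ is AW with respect to $G'=Z_G(S)/S$, and
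$d(F)=d(M)$.
\end{lemma}

\begin{proof}
1) If $X\in\fg$ and $X(o)$ is tangent to $L/H$, then $X\in\fl$. Both assertions follow.

2) Let $X$ be an AW-vector for an $S$-fixed covector $\xi\in\fp$. Write $X=X_0+Z$ with $Z\in\fh_\xi$ and
$X_0\perp\fh_\xi$. The group $H_\xi$ preserves the coset $X+\fh_\xi$ of geodesic vectors, so it fixes $X_0$.
Conjugating $X$ by an element of $H_\xi$, we may assume that $Z$ is tangent to a maximal torus of $H_\xi$ containing $S$.
Then $X$ commutes with $S$, so it is tangent to $F$ and is an AW-vector for $\xi$ on $F$. The last assertion holds because
centralizers of tori have full rank.
\end{proof}

Our main tool is the following

\begin{prop}\label{index}
If $M=G/H$ is $G$-AW, then its Knop form satisfies $\ind q\leq d(M)$.
\end{prop}

\begin{proof}
We use induction on $\dim G$. If $H$ is trivial, then $\ind q\leq\dim\fa\leq\rk G=d(M)$. Suppose that $H$ is nontrivial.

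Choose $\xi_0\in\fp$ such that $\dim H_{\xi_0}$ has the smallest positive value, taking $\xi_0$ principal if $\dim H_*>0$.
Let $S$ be a maximal torus of $H_{\xi_0}$, let $T\supset S$, and define $F$ and $G'$ as in Lemma \ref{inherit}. We mark the
objects related to $F$ by primes, and identify $\fg'$ with the orthogonal complement of $\fs$ in its centralizer. Then
$\fp'$ is the set of $S$-fixed vectors in $\fp$, and the cometric of $F$ is the restriction of $E$. The isotropy group of
$\xi_0$ in $G'$ is finite, so $\fa'=\ft\ominus\fs$ by Theorem \ref{knop}.

The Weyl chambers of $G$ are finite in number and cover $\ft$. So we can choose $\ft_+$ containing a nonempty set
$\Omega\subset\kappa'(\fp')\cap\Delta'$ which is open in $\fa'$. If $\xi\in\fp'$ and $\kappa'(\xi)\in\Omega$, then
$\kappa(\xi)=\kappa'(\xi)$. Hence $\Omega\subset\kappa(\fp)$, $\fa'\subset\fa$ and $q'=q|_{\fa'}$. By Lemma \ref{inherit} and
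the induction hypothesis, $\ind q'\leq d(M)$.

If $\dim H_*>0$, then $\dim\fa=\rk G-\dim S=\dim\fa'$. So $q=q'$ and we are done.

Now let $H_*$ be finite, so that $\fa=\ft$. Let $\nu$ be the orthogonal complement of the $H_{\xi_0}^0$-fixed vectors in the
slice representation at $\xi_0$. Since $H_*$ is finite, $\nu\neq0$. By the slice theorem and the choice of $\xi_0$, all nonzero
vectors of $\nu$ have finite stabilizers. But a vector in a weight plane of $S$ is fixed by a subgroup of codimension at most
one in $S$. Hence $\dim S=1$, and $\fa'$ is a hyperplane in $\ft$.

By Lemma \ref{subtract} we may replace $E$ by $E-\varepsilon|\Phi|^2$, and so $q$ by $q-\varepsilon|\cdot|^2$. For small
$\varepsilon>0$ this keeps $\ind q$ and makes $q'$ nondegenerate, and the bound $\ind q'\leq d(M)$ applies to the new metric too.
Then $\ft=\fa'\oplus\R N$, where $N$ is $q$-orthogonal to $\fa'$. It suffices to show that $q(N)\leq0$.

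The regular covectors $\xi\in\fp$ with finite isotropy group and with $\kappa(\xi)\notin\fa'$ are dense in $\fp$. Take one close
to $\kappa^{-1}(\Omega)\cap\fp$. Then
$$
\lambda:=\kappa(\xi)=\lambda'+cN,\qquad \lambda'\in\Omega,\quad c\neq0 .
$$
Move $\xi$ by an element of $G$ so that $\Phi(\xi)=\lambda$, and define $X\in\ft$ by $\langle X,\cdot\rangle=q(\lambda,\cdot)$. By
Proposition \ref{geod}, $X$ is a geodesic vector for $\xi$. It is the only one, since the isotropy group of $\xi$ is finite. So it
is an AW-vector, and $\min_M|X|^2=q(\lambda)$.

On the other hand, $\langle X,\cdot\rangle|_{\fa'}=q'(\lambda',\cdot)$. By Proposition \ref{geod} for $F$, the restriction of $X$ to
$F$ is a geodesic vector for a covector $\xi'$ with $\Phi'(\xi')=\lambda'$. At the base point of $\xi'$ we have $|X|^2=q(\lambda')$.
Therefore
$$
q(\lambda')\geq q(\lambda)=q(\lambda')+c^2q(N),
$$
and $q(N)\leq0$.
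\end{proof}

\begin{prop}\label{homotopy}
If $M=G/H$ is $G$-AW and $\pi_1(M)$ is finite, then $\pi_{2k}(M)\otimes\Q=0$ for all $k\geq1$.
\end{prop}

\begin{proof}
Write $q$ by means of a symmetric operator on $\fa$, and let $A$ be obtained from this operator by replacing its negative
eigenvalues by zero. Then $\mathfrak{b}=A\fa$ has dimension $r=\ind q$. The form $q_+(\lambda)=\langle A\lambda,\lambda\rangle$ is
$W_M$-invariant and $q_+\geq q$. So $E_+=q_+\circ\kappa$ is the cometric of a $G$-g.o. Riemannian metric. Let $\Exp:\fp\to M$ be its
exponential map at $o$, written on covectors. By Proposition \ref{geod}, for a regular $\xi=\Ad(g)\kappa(\xi)\in\fp$,
$$
\Exp(\xi)=g\exp(A\kappa(\xi))g^{-1}o .
$$
The nonregular covectors form a nowhere dense semialgebraic set. By Sard's theorem, there is a regular value $y$ of $\Exp$ all of
whose preimages are regular covectors.

For $Y_0\in\mathfrak{b}$ and $t_0\in T$, let $\Sigma(Y_0,t_0)$ be the set of regular $\xi\in\fp$ for which there are $g\in G$ and
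$Y\in\mathfrak{b}$ with
$$
|Y|\leq1,\qquad \xi=\Ad(g)\kappa(\xi),\qquad A\kappa(\xi)=Y_0+Y,\qquad g\,t_0\exp(Y)g^{-1}o=y .
$$
Apart from the restriction of $\exp$ to a compact ball, all the data here are semialgebraic. So this family of sets is definable in
the o-minimal structure $\R_{\rm an}$, and the number of components of $\Sigma(Y_0,t_0)$ is bounded independently of $(Y_0,t_0)$
\cite{DM}. The set $\Sigma(Y_0,\exp Y_0)$ is discrete, since it consists of those $\xi\in\Exp^{-1}(y)$ for which
$|A\kappa(\xi)-Y_0|\leq1$. Hence its cardinality is bounded independently of $Y_0$. If $E_+(\xi)\leq R^2$, then $A\kappa(\xi)$ lies in a
ball of radius $O(R)$ in $\mathfrak{b}$, which is covered by $O(R^r)$ unit balls. Thus there are $O(R^r)$ geodesics of length at most $R$
from $o$ to $y$.

By Gromov's theorem \cite{Gr} (see also \cite[Chapter 5]{Pa}), this number is at least $\sum_{i\leq cR}b_i(\Omega\widetilde M;\Q)$ for
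some $c>0$ and all large $R$, where $\Omega\widetilde M$ is the loop space of the universal covering. Let $e_1$ and $e_0$ be the total ranks
of the odd and the even homotopy groups of $M$. By the Milnor--Moore theorem \cite{FHT}, the last sum is bounded below by a positive
multiple of $R^{e_1}$. So $e_1\leq r\leq d(M)$, by Proposition \ref{index}. The homotopy sequence of $G\to G/H$ gives $d(M)=e_1-e_0$.
Hence $e_0=0$.
\end{proof}

\section{The spaces $G/H$ with a simple group $G$}\label{simple}

For any $M=G/H$, let $V=\fa^*$. Since $W_M$ is a reflection group, $V$ is the direct sum of the space $V^W$ of invariant linear forms and
of nontrivial, pairwise inequivalent irreducible submodules $U$. We call the latter the \textit{components} of $V$. Let $e_U$ be the sum of
the squares of an orthonormal basis of $U$. Every invariant quadratic form on $\fa$ can be written uniquely as
\begin{equation}\label{dec}
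q=q_0+\sum_Uc_Ue_U,\quad q_0\in S^2(V^W),\qquad\text{and then}\qquad \ind q=\ind q_0+\sum_{c_U>0}\dim U .
\end{equation}
Using $\kappa$, we also regard $e_U$ and the elements of $V^W$ as polynomials on $\fp$. Being functions of $\kappa$, they are invariant under
$N_G(H)$.

\begin{lemma}\label{periodic}
Let $E=q\circ\kappa$ be a nonzero nonnegative central quadratic form whose Hamiltonian flow is periodic on the level $E=1$. Then $q$ is the
square of a linear form.
\end{lemma}

\begin{proof}
The kernel $T_0$ of the action of $T$ on $\Phi^{-1}(\Delta)$ has the Lie algebra $\ft\ominus\fa$, and $T/T_0$ acts freely on an open dense subset.
At a point $\xi$ of this subset with $E(\xi)>0$, the flow of $\sqrt E$ is generated by the gradient of $\sqrt q$ at $\Phi(\xi)$. By periodicity,
this gradient belongs to a fixed lattice in $\fa$. So it is constant on an open set, and $\sqrt q$ is linear there.
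\end{proof}

The lemma applies to the cometric of a round sphere, when it is central. It also applies to a central form $\tau(\xi)=|\xi_\fl|^2$ if $L/H$ is
locally one of $U(1)$, $Sp(1)$, $Spin(8)/Spin(7)$, $Spin(7)/G_2$. Indeed, the flow of $\tau/2$ on $T^*M=G\times_H\fp$ is
\begin{equation}\label{flow}
[g,\xi]\mapsto[g\exp(tu),\Ad(\exp(-tu))\xi],\qquad u=\xi_\fl,
\end{equation}
and in these cases all unit vectors $u\in\fl\ominus\fh$ generate circles of the same length.

\begin{prop}\label{factor}
Let $G$ be simple and simply connected, $H\neq G$, and suppose that the even rational homotopy groups of $M=G/H$ vanish. Let $\mathcal P$ be a
nonempty set of components of $V$ such that $\sum_{U\in\mathcal P}e_U$ is positive definite on the orthogonal complement of the normalizer of $\fh$
in $\fg$. Then
$$
\sum_{U\in\mathcal P}\dim U\geq d(M).
$$
In the case of equality the following assertions hold.

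1) $G/H$ is a space of Table 1, or one of $SO(2n+2)/SO(2n+1)$, $SU(2n)/Sp(n)$, $Spin(7)/G_2$. In the last three cases $N_G(H)^0=H$ and $V$ is
irreducible.

2) The forms $e_U$, $U\in\mathcal P$, are positive multiples of the cometrics of the irreducible factors of the corresponding symmetric space.

3) If $U\notin\mathcal P$ is a component, then $e_U$ is a positive multiple of the form $\tau$ of Table 1. The space $V^W$ is zero except in rows 2 and 5,
where it is spanned by the moment map of $K=U(1)$.
\end{prop}

\begin{proof}
By assumption, $\pi_*(H)\otimes\Q\to\pi_*(G)\otimes\Q$ is injective. In degrees $1$ and $3$ this shows that $H$ is trivial or simple. If $H$ is trivial, then
$\fa=\ft$, the group $W_M$ is the Weyl group of $G$, and we get row 1. Let $H$ be simple.

Suppose first that $V$ is irreducible. Then $\mathcal P=\{V\}$, the form $e_V$ is the normal cometric, and $\dim V=\rk G-\rk H_*\geq d(M)$. In the case of
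equality, a principal vector $\xi\in\fp$ is fixed by a maximal torus of $H$, and this torus acts trivially on $\fp\ominus[\fh,\xi]$. So the nonzero weights of
$\fp^{\mathbb C}$ are roots of $H$ and have multiplicity one. An irreducible module whose highest weight is a root has all short roots among its weights. Hence
$\fp^{\mathbb C}$ has only one nontrivial irreducible summand. By Schur's lemma the centralizer of $\fh$ acts trivially on it. So this centralizer is an ideal of
$\fg$, and it is zero. Thus $\fp$ is irreducible and its highest weight is a root. In the lists of symmetric and isotropy irreducible spaces \cite{Hel,Wo} this
happens, for simple $G$, only for $E_6/F_4$ and the three types of spaces named in 1). Their normal metrics are symmetric, so all the assertions hold.

Now let $V$ be reducible. Then the central quadratic forms span a space of dimension at least two, and $G/H$ occurs in Theorem \ref{cnn}. The spaces e) are
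excluded, since $\pi_5(H)\otimes\Q\neq0=\pi_5(G)\otimes\Q$ in the two series, and $\pi_7(Spin(10))\otimes\Q\neq0=\pi_7(E_6)\otimes\Q$. We consider the other
cases in turn.

a) Here $d(M)=1$ and $\dim V=2$. For $SU(n+1)/SU(n)$ we define $\tau$, in this paragraph only, by $L=U(n)$; it is then the square of the moment map of $K$, up to
a factor. In all three cases the $N_G(H)$-invariant quadratic forms are spanned by $\sigma$ and $\tau$, so both are central. By Lemma \ref{periodic}, they
correspond to two invariant lines in $V$. Such a line lies in $V^W$ exactly when the form is the square of a linear function on $\fp$, that is, for $\tau$ in row 2.
Since $\tau$ vanishes on $\fg\ominus\fl$, the set $\mathcal P$ contains the line of $\sigma$. The assertions follow.

b) Here $d(M)=2$, $H_*=SU(2)$ and $\dim V=3$. The forms $\tau^1,\tau^2,\tau^3$ from the proof of Proposition \ref{blocks} are central, by that proposition. By
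Lemma \ref{periodic}, they correspond to three invariant lines. These span $V$, because $\tau^1+\tau^2+\tau^3=c|\Phi|^2$, and so they are the components. No single
$\tau^k$ is positive definite on $\fp$. Hence $\mathcal P$ has at least two elements. If it has exactly two, we may assume by triality that they are the lines of
$\tau^1$ and $\tau^2$. We get row 6.

c) Here $d(M)=n$, the group $H_*$ is trivial, and $\dim V=2n$. We use the matrices (\ref{P}). Let $P'$ be obtained from $P$ by deleting the last row and column. The
moment map of $SU(2n+1)$ is the traceless part of $P'$. The eigenvalues $x_0\geq\dots\geq x_n$ of $P$ and $y_1\geq\dots\geq y_n$ of $P''$ are all double. By Cauchy's
interlacing theorem, the eigenvalues of $P'$ are $x_0\geq y_1\geq x_1\geq\dots\geq y_n\geq x_n$. So the $x_k$, subject to $\sum x_k=0$, and the $y_k$ are linear
coordinates on $\fa=\ft$. Up to constant factors, $\sigma$, $\tau$ and the moment map of $K$ are
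$$
\sum x_k^2,\qquad \sum(y_k-\overline y)^2,\qquad \overline y=\frac1n\sum y_k .
$$
By Theorem \ref{knop} these functions are $W_M$-invariant. They split $V$ into submodules of dimensions $n$, $n-1$ and $1$. These are irreducible, because $\fp$ carries
only three independent invariant quadratic forms. The first two are the components. Since $\tau$ vanishes on $\fg\ominus\fl$, the first belongs to $\mathcal P$. The
assertions follow, and we get row 5.

d) Let $L$ be respectively the product of $SU(n)$ with the center of $S(U(n)\times U(k))$, the group $SO(8)$, or the group $SO(7)$; in the last case put $k=2$. Then
$$
\fp=(\fl\ominus\fh)\oplus\mathfrak{c}\oplus\mathfrak{w},
$$
where $\mathfrak{c}$ is $su(k)$ or $so(k)$, and $\mathfrak{w}$ is the space of off-diagonal blocks $w$ with $k$ columns. The summands are irreducible and inequivalent under
$N_G(H)^0$. So a central quadratic form equals $a|\xi|^2+b\tau(\xi)+c|\xi_{\mathfrak c}|^2$, where $\tau(\xi)=|\xi_\fl|^2$. Its flow must preserve the $H$-invariant matrix
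function $w^*w$. By (\ref{flow}), the flows of the first two terms do so, while the flow of $|\xi_{\mathfrak c}|^2$ conjugates $w^*w$ by the one-parameter group generated by
$\xi_{\mathfrak c}$. Hence $c=0$.

Thus the central quadratic forms are spanned by $|\xi|^2$ and $\tau$, and $V$ has exactly two irreducible summands. By Lemma \ref{periodic} one of them is the line of $\tau$.
The other belongs to $\mathcal P$, since $\tau$ vanishes on $\mathfrak{w}$. For
$$
SU(n+k)/SU(n),\qquad SO(10)/Spin(7),\qquad SO(11)/Spin(7),\qquad SO(9)/G_2
$$
the principal isotropy algebras are $su(n-k)$, $su(2)$, $0$, $0$. So this summand has the dimension $2k-1$, $3$, $4$, $3$ respectively, while $d(M)=k$, $2$, $2$, $2$. The
inequality is strict in all these cases.
\end{proof}

\section{The spaces $G/H$ with an arbitrary compact group $G$}\label{general}

Let $M$ be a compact simply connected AW-manifold. Write $M=G/H$, where $G=Z\times G_1\times\dots\times G_s$ is a finite covering of the connected isometry group, $Z$ is a
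torus, and the $G_i$ are simple and simply connected. Then $H$ is connected, $\fh$ contains no nonzero ideal of $\fg$, and $\fh$ projects onto $\fz$. Put
$$
H_i=(H\cap G_i)^0,\qquad M_i=G_i/H_i,\qquad \fp_i=\fg_i\ominus\fh_i .
$$
Let $V_i\subset V$ consist of the forms $\langle Y,\cdot\rangle|_\fa$ with $Y\in\ft\cap\fg_i$, and define $V_\fz$ in the same way. Since $W_M$ is induced by the Weyl group,
each $V_i$ is a submodule and $V_\fz\subset V^W$. As $V=V_\fz+\sum V_i$, every component of $V$ lies in at least one $V_i$, and $V^W=V_\fz+\sum V_i^W$.

\begin{lemma}\label{proj}
The projection $p_i:\fg\to\fg_i$ maps $\fa$ onto the Cartan space $\fa_i$ of $M_i$, and $W_M$ induces the group $W_{M_i}$ on $\fa_i$. Thus $V_i$ is identified with $\fa_i^*$,
together with its submodules.
\end{lemma}

\begin{proof}
We have $p_i(\fp)=\fp_i$, and $p_i$ commutes with $\kappa$. So $p_i(\fa)=\fa_i$. Let $f$ be a polynomial on $\fa_i$. The function $f\circ p_i\circ\kappa$ is a polynomial on
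$\fp$ if and only if $f\circ\kappa$ is a polynomial on $\fp_i$. By Theorem \ref{knop}, the two finite groups acting on $\fa_i$ have the same invariants. Hence they coincide.
\end{proof}

Let $J$ be the set of indices $j$ with $p_j(\fh)=\fg_j$, and let $I$ be the set of the remaining indices. For $j\in J$, exactly one simple ideal of $\fh$ projects onto $\fg_j$. We
divide $J$ into classes $J_\alpha$ according to this ideal, and denote the rank of the ideal by $\rho_\alpha$. Put $\fg_I=\bigoplus_{i\in I}\fg_i$. The image of $\fh$ in $\fg/\fg_I$ is
the sum of $\fz$ and of one diagonal subalgebra for each class. Therefore
\begin{equation}\label{count}
d(M)=\rk\fg_I-\rk(\fh\cap\fg_I)+\sum_\alpha(|J_\alpha|-1)\rho_\alpha\leq\sum_{i\in I}d(M_i)+\sum_\alpha(|J_\alpha|-1)\rho_\alpha .
\end{equation}
Since $\bigoplus_{i\in I}\fh_i$ is an ideal of $\fh\cap\fg_I$, equality holds only if these two algebras coincide.

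Write the Knop form of $M$ as in (\ref{dec}), and call a component $U$ \textit{positive} if $c_U>0$.

\begin{lemma}\label{typeI}
For $i\in I$, let $\mathcal P_i$ be the set of positive components which lie in $V_i$ and in no $V_l$ with $l\neq i$. Then $M_i$ and $\mathcal P_i$ satisfy the assumptions of
Proposition \ref{factor}.
\end{lemma}

\begin{proof}
The space $M_i$ is a finite covering of $G_iH/H$. By Lemma \ref{inherit} and Proposition \ref{homotopy}, its even rational homotopy groups vanish.

If $\fh_i\neq0$, let $\mathfrak{r}$ be the orthogonal complement in $\fg_i$ of the normalizer of $\fh_i$. If $\fh_i=0$, let $\mathfrak{r}=\fg_i\ominus p_i(\fh)$. In both cases
$0\neq\mathfrak{r}\subset\fp$, because $p_i(\fh)$ normalizes $\fh_i$. Let $0\neq\xi\in\mathfrak{r}$. Then $\kappa(\xi)\in\fg_i$, so $V_\fz$ and all $V_l$ with $l\neq i$ vanish at
$\kappa(\xi)$. The same is true of $V_i^W$. Indeed, it is zero if $\fh_i=0$, and otherwise its elements are linear functions on $\fp_i$ given by vectors which centralize $\fh_i$.
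Hence $0<E(\xi)\leq\sum_{U\in\mathcal P_i}c_Ue_U(\xi)$.
\end{proof}

\begin{lemma}\label{typeJ}
For $j\in J_\alpha$, the space $V_j$ is a component of dimension $\rho_\alpha$. One can delete one index $j(\alpha)$ from each class $J_\alpha$ so that, for the set $J^0$ of the remaining
indices, the components $V_j$, $j\in J^0$, are positive and pairwise distinct.
\end{lemma}

\begin{proof}
The algebra $\fh_j$ is an ideal of $p_j(\fh)=\fg_j$, so it is zero. The first assertion now follows from Lemma \ref{proj}.

Let $j\neq j'$ be in the same class. The projection of $\fh$ to $\fg_j\oplus\fg_{j'}$ is a diagonal. So there is $\xi\in\fp\cap(\fg_j\oplus\fg_{j'})$ with nonzero projections to both
summands. At $\kappa(\xi)$, the space $V^W$ and all $V_l$ with $l\neq j,j'$ vanish, while $V_j$ does not. Hence $V_j\neq V_l$ for $l\neq j,j'$. Since $E(\xi)>0$, at least one of $V_j$, $V_{j'}$
is positive.

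So each class has at most one index whose component is not positive. We delete this index if it exists, and an arbitrary index otherwise. For the remaining $j\in J_\alpha$, the above
argument with $j'=j(\alpha)$ shows that $V_j\neq V_l$ for all other $l\in J^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency is Proposition \ref{suff}. Let $M$ be a compact simply connected AW-manifold. The components in the sets $\mathcal P_i$, $i\in I$, and the components $V_j$, $j\in J^0$, are positive
and pairwise distinct. By (\ref{dec}), Lemmas \ref{typeI} and \ref{typeJ}, Proposition \ref{factor}, (\ref{count}) and Proposition \ref{index},
\begin{multline*}
\ind q\geq\sum_{i\in I}\sum_{U\in\mathcal P_i}\dim U+\sum_{j\in J^0}\dim V_j\\
\geq\sum_{i\in I}d(M_i)+\sum_\alpha(|J_\alpha|-1)\rho_\alpha\geq d(M)\geq\ind q .
\end{multline*}
So all these inequalities are equalities. This has three consequences:

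(i) $q_0\leq0$, and there are no other positive components;

(ii) for every $i\in I$ we have the case of equality in Proposition \ref{factor};

(iii) $\fh\cap\fg_I=\bigoplus_{i\in I}\fh_i$.

Put $G^+=\prod_{i\in I\cup J^0}G_i$ and $G^-=Z\times\prod_\alpha G_{j(\alpha)}$. The projection $\fh\to\fg^-$ is surjective, and its kernel is $\fh\cap\fg_I$. Hence $G^+$ is transitive on $M$.
By (iii) and the simple connectivity of $M$,
$$
M=\prod_{i\in I\cup J^0}M_i .
$$
By (ii), each factor is a symmetric space from Table 1. It has the presentation given in the table, unless it is one of the three additional spaces of Proposition \ref{factor}, for which
$N_{G_i}(H_i)^0=H_i$. The connected group $G^-$ commutes with $G^+$, so it acts on $M$ through a subgroup of $\prod K_i$. Let $K$ be generated by this subgroup and by the circles $K_i$ of the
factors from rows 2 and 5. These circles are central in $\prod K_i$, so $K$ is closed and connected.

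The moment map of $G_i$ on $T^*M$ is that of the factor $T^*M_i$. So, by (ii), the positive components contribute to $E$ a sum $\sum\sigma_i$ of symmetric cometrics of the factors. Any other
component $U$ has $c_U\leq0$. Either it lies in some $V_i$, $i\in I$, and then $e_U$ is a positive multiple of $\tau_i$, or $U=V_{j(\alpha)}$, and then $e_U$ is a positive multiple of the squared norm
of the moment map of $G_{j(\alpha)}$. Finally, $-q_0$ is a nonnegative quadratic form in the elements of $V_\fz+\sum V_i^W$, and these are momenta of central elements of $\fk$. The terms of the last
two kinds add up to $-\beta\circ\Phi_K$ for a nonnegative $\Ad(K)$-invariant form $\beta$. Thus $E$ has the form (\ref{model}).
\end{proof}

\section{The noncompact spaces}\label{noncomp}

\begin{proof}[Proof of Theorem \ref{core}]
The Killing fields span all tangent spaces, so $M=G/H$, where $G$ is the connected isometry group and $H$ is compact and connected. Let $L\supset H$ be a maximal compact subgroup of $G$. It is
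connected, and $G/L$ is diffeomorphic to $\R^k$. So the bundle $M\to G/L$ is trivial, and $M$ is diffeomorphic to $M_0\times\R^k$ with $M_0=L/H$. In particular, $M_0$ is simply connected. By Lemma
\ref{inherit} it is a totally geodesic AW-manifold, and Theorem \ref{main} applies to it. If the Ricci curvature is nonnegative, then by the Cheeger--Gromoll splitting theorem the homogeneous manifold
$M$ is the Riemannian product of a compact manifold and a Euclidean space. The compact factor is then the orbit $M_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{both}]
The products in question are AW by Theorem \ref{main}. They are $\delta$-homogeneous, since compact symmetric spaces are normal and products of $\delta$-homogeneous manifolds are
$\delta$-homogeneous \cite{BN08}.

Conversely, a $\delta$-homogeneous manifold is the product of a Euclidean space and a compact $\delta$-homogeneous manifold \cite{BN08}. By Theorem \ref{core} we may assume that $M=G/H$ is compact.
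By \cite[Theorem 8]{BN08}, there is an $\Ad(G)$-invariant norm on $\fg$ whose unit ball projects onto the unit ball of $T_oM$. The dual norm $\|\cdot\|$ satisfies $\|\xi\|^2=E(\xi)$ on $\fp$, so
$q=\|\cdot\|^2$ on the cone $\kappa(\fp)$. Thus $q$ is convex on an open subset of $\fa$, and hence $q\geq0$. Together with (i) in the proof of Theorem \ref{main}, this shows that $E=\sum\sigma_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{natred}]
By Kostant's theorem \cite{Ko} (see also \cite{DZ}), $M=G/H$ for a connected effective group of isometries $G$ with the following property. The algebra $\fg$ has a nondegenerate invariant quadratic form
$Q$, there is a $Q$-orthogonal decomposition $\fg=\fh\oplus\mathfrak{m}$, and $Q|_{\mathfrak m}$ is the metric. For $X\in\mathfrak{m}$ and $g\in G$,
$$
|X(go)|^2=Q(X)-Q\bigl((\Ad(g^{-1})X)_\fh\bigr).
$$
So it suffices to show that $Q$ is negative definite on $\fh$, or equivalently that $Q$ has at least $\dim\fh$ negative squares.

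Write $\fg=\fs\oplus\fg'$, where $\fs$ is the largest semisimple ideal and $\fg'$ is its centralizer. This sum is $Q$-orthogonal. As $M$ is contractible, the isotropy groups of its connected isometry group
are maximal compact subgroups. So a compact connected normal subgroup of $G$ fixes a point, hence all points, and is trivial. Thus $\fs$ has no compact ideals.

The projection of $\fh$ to $\fs$ lies in a maximal compactly embedded subalgebra $\fk$. The $Q$-orthogonal complement of $\fk$ in $\fs$ lies in $\mathfrak{m}$, so $Q$ is positive on it. Therefore $Q$ is a
positive multiple of the Killing form on each absolutely simple ideal of $\fs$. On a complex simple ideal we have $Q(iX)=-Q(X)$, so the signature is neutral. It follows that $Q|_\fs$ has $\dim\fk$ negative
squares.

Let $\fn$ be the nilradical of $\fg'$, and $\fn^\perp$ its $Q$-orthogonal complement in $\fg'$. By the invariance of $Q$, $[\fn^\perp,\fn]=0$. The centralizer of $\fn$ in $\fg'$ is an ideal whose radical is the
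center of $\fn$. So it is the sum of this center and a semisimple ideal, and the latter is zero by the choice of $\fs$. Hence $\fn^\perp\subset\fn$, the space $\fn^\perp$ is isotropic, and $Q|_{\fg'}$ has at least
$\dim\fg'/\fn$ negative squares.

Finally, for $Z\in\fh\cap\fn$ the operator $\ad Z$ is both semisimple and nilpotent. So $Z$ is central, and $Z=0$ by effectiveness. Thus $\fh$ embeds into $\fk\oplus\fg'/\fn$, and $Q$ has at least $\dim\fh$ negative
squares.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNN}
V.N.~Berestovski\u\i, E.V.~Nikitenko, Yu.G.~Nikonorov,
{\sl The classification of $\delta$-homogeneous Riemannian manifolds with positive Euler characteristic,}
arXiv:0903.0457.

\bibitem{BN08}
V.N.~Berestovski\u\i, Yu.G.~Nikonorov,
{\sl On $\delta$-homogeneous Riemannian manifolds,}
Differential Geom. Appl. 26(5) (2008) 514--535.

\bibitem{BN09}
V.N.~Berestovski\u\i, Yu.G.~Nikonorov,
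{\sl Clifford--Wolf homogeneous Riemannian manifolds,}
J. Differential Geom. 82(3) (2009) 467--500.

\bibitem{BN14}
V.N.~Berestovski\u\i, Yu.G.~Nikonorov,
{\sl Generalized normal homogeneous Riemannian metrics on spheres and projective spaces,}
Ann. Global Anal. Geom. 45(3) (2014) 167--196; arXiv:1210.7727.

\bibitem{Ch}
J.~Cheeger,
{\sl Some examples of manifolds of nonnegative curvature,}
J. Differential Geom. 8 (1973) 623--628.

\bibitem{CCYZ}
H.~Chen, Z.~Chen, Z.~Yan, F.~Zhu,
{\sl Classification of $G$-g.o. metrics on compact homogeneous spaces $G/H$ with $G$ simple,}
arXiv:2611.15336.

\bibitem{CNN}
Z.~Chen, Y.~Nikolayevsky, Yu.~Nikonorov,
{\sl Compact geodesic orbit spaces with a simple isotropy group,}
Ann. Global Anal. Geom. 63(1) (2023); arXiv:2009.06329.

\bibitem{DZ}
J.E.~D'Atri, W.~Ziller,
{\sl Naturally reductive metrics and Einstein metrics on compact Lie groups,}
Mem. Amer. Math. Soc. 18, no.~215 (1979).

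\bibitem{DM}
L.~van den Dries, C.~Miller,
{\sl Geometric categories and o-minimal structures,}
Duke Math. J. 84(2) (1996) 497--540.

\bibitem{FHT}
Y.~F\'elix, S.~Halperin, J.-C.~Thomas,
{\sl Rational Homotopy Theory,} Springer, New York, 2001.

\bibitem{Gr}
M.~Gromov,
{\sl Homotopical effects of dilatation,}
J. Differential Geom. 13 (1978) 303--310.

\bibitem{Hel}
S.~Helgason,
{\sl Differential Geometry, Lie Groups, and Symmetric Spaces,}
Academic Press, New York, 1978.

\bibitem{Jo}
B.~Jovanovi\'c,
{\sl Geodesic flows on Riemannian g.o. spaces,}
Regul. Chaotic Dyn. 16(5) (2011) 504--513; arXiv:1105.3651.

\bibitem{Kn1}
F.~Knop,
{\sl Weylgruppe und Momentabbildung,}
Invent. Math. 99 (1990) 1--23.

\bibitem{Kn2}
F.~Knop,
{\sl Weyl groups of Hamiltonian manifolds, I,}
arXiv:dg-ga/9712010.

\bibitem{Ko}
B.~Kostant,
{\sl On differential geometry and homogeneous spaces, II,}
Proc. Nat. Acad. Sci. U.S.A. 42 (1956) 354--357.

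\bibitem{LMTW}
E.~Lerman, E.~Meinrenken, S.~Tolman, C.~Woodward,
{\sl Non-abelian convexity by symplectic cuts,}
Topology 37(2) (1998) 245--259.

\bibitem{Pa}
G.P.~Paternain,
{\sl Geodesic Flows,} Birkh\"auser, Boston, 1999.

\bibitem{To}
G.Zs.~T\'oth,
{\sl On Lagrangian and Hamiltonian systems with homogeneous trajectories,}
J. Phys. A 43 (2010) 385206; arXiv:1003.1495.

\bibitem{Wo}
J.A.~Wolf,
{\sl The geometry and structure of isotropy irreducible homogeneous spaces,}
Acta Math. 120 (1968) 59--148; correction, Acta Math. 152 (1984) 141--142.

\end{thebibliography}
\end{document}
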